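\documentclass[preprint,prd,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{An exact sum rule separating Dirac from Majorana neutrinos
in purely leptonic decays of leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $l'^-\to l^-\bar\nu_l\nu_{l'}$ in the $V-A$ theory with any number
of neutrinos and arbitrary masses and mixing. One moment of the charged-lepton
distribution from a polarized parent vanishes exactly for every Dirac model.
For every Majorana model it equals the relative Majorana--Dirac width
difference, $(\Gamma_{\cal M}-\Gamma_{\cal D})/\Gamma_{\cal M}$. Its weight
contains no neutrino parameter. A local form of this sum rule determines
exactly which Majorana models can be imitated by a Dirac model, and the
three-neutrino model is never among them. For light neutrinos the test needs of
order $(m_{l'}/|m_{ll'}|)^4$ decays, where $m_{ll'}$ is an element of the
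Majorana mass matrix, and this scaling is optimal. Without polarization, an
explicit Dirac model hides the signal and raises the required number by a
factor of order $(m_{l'}/m_l)^4$. These numbers are far beyond experimental
reach, so present data favor neither hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
It is not known whether neutrinos are Dirac or Majorana particles.
Neutrinoless double beta decay has not been seen, and it is natural to ask what
other processes can tell us. Yu and Ke~\cite{YuKe} proposed the decays
$l'^-\to l^-\bar\nu_l\nu_{l'}$, with $(l',l)=(\mu,e),(\tau,e),(\tau,\mu)$. They
argued that the Majorana width $\Gamma_{\cal M}$ is always below the Dirac width
$\Gamma_{\cal D}$, by several percent even for massless neutrinos, and that
$\tau$ data disfavor the Majorana case.

A difference that survives the massless limit contradicts the practical
Dirac--Majorana confusion theorem~\cite{Kayser}, which Akhmedov and
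Trautner~\cite{AT} have shown is not evaded by quantum statistics. The correct
interference term is bilinear in the neutrino masses. Spectra with massive
neutrinos were derived by Shrock~\cite{Shrock} and by Doi
{\it et al.}~\cite{Doi82}. Later work compared Dirac and Majorana fits in the
presence of right-handed currents~\cite{Doi05}, and obtained generalized Michel
parameters for all four-lepton operators~\cite{MLR}. Both analyses neglect
neutrino masses in the phase space. For massless invisible particles, exact
degeneracies between different models are known~\cite{LL,Roig}.

These results leave a basic question open. An experiment does not see
$\Gamma_{\cal M}$ and $\Gamma_{\cal D}$ for the same parameters. It sees one
distribution, with the neutrino masses, the mixing and the number of sterile
states unknown. Dirac masses distort that distribution at the same order as the
Majorana term and, away from the endpoint, with the same shape. To establish
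the Majorana nature one must exclude all Dirac models at once.

In this work we show how to do so. Let $P\neq0$ be the known polarization of
$l'^-$, $\theta$ the angle between $l^-$ and the spin axis, and
$x=2E_l/m_{l'}$. For $m_l\to0$ our main result is
\begin{equation}\label{main0}
\left\langle \frac x3+\frac{3-x}{P}\cos\theta\right\rangle=
\begin{cases}
0 & \text{(Dirac)},\\
(\Gamma_{\cal M}-\Gamma_{\cal D})/\Gamma_{\cal M} & \text{(Majorana)},
\end{cases}
\end{equation}
where $\Gamma_{\cal D}$ is the Dirac width for the same masses and mixing. No
expansion in neutrino masses is involved, and Eq.~(\ref{weight}) gives the
weight for any $m_l$. The width difference sought in Ref.~\cite{YuKe} is thus
an observable of a single data set. We also classify the Majorana models that
can be distinguished, and bound the number of decays needed with and without
polarization. The spectrum we start from is that of
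Refs.~\cite{Shrock,Doi82}. To our knowledge, the sum rule, the classification
and the bounds are new.

\section{Formalism}
We use the Fermi interaction in its Fierz-transformed form,
\begin{equation}\label{lag}
{\cal L}=-2\sqrt2\,G_F\,(\bar l\gamma^\mu P_Ll')
(\bar\nu_{l'}\gamma_\mu P_L\nu_l)+{\rm h.c.},\qquad
\nu_\alpha=\sum_{i=1}^nU_{\alpha i}\nu_i .
\end{equation}
The rows of $U$ are orthonormal. The number $n$ and the masses $m_i$ are
arbitrary, and the neutrinos are not observed. We work at tree level and return
to QED corrections in Sec.~\ref{disc}. In units $m_{l'}=1$, define
\begin{equation}
y=m_l^2,\qquad \bar y=1-y,\qquad r=\sqrt{x^2-4y},\qquad t=q^2=1+y-x,
\end{equation}
where $q$ is the momentum of the neutrino pair and $0\le t\le T=(1-m_l)^2$.
We will use the identities
\begin{equation}\label{ident}
u\equiv(2-x)(x-2y)=\bar y^2-t^2=2xt+r^2,\qquad
(x-2y)^2-\bar y\,r^2=y(2-x)^2 .
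\end{equation}
For a pair of masses $m_i,m_j$, let $d=(m_i^2-m_j^2)/t$ and
\begin{equation}
\kappa_{ij}=\left[1-2(m_i^2+m_j^2)/t+d^2\right]^{1/2}
\end{equation}
for $t>(m_i+m_j)^2$, with $\kappa_{ij}=0$ below this threshold.

\medskip\noindent{\it Dirac neutrinos.}
The neutrino current for $\bar\nu_i(p_1)\nu_j(p_2)$ is
$c_{ij}\,\bar u_j\gamma^\mu P_Lv_i$, with $c_{ij}=U_{li}U^*_{l'j}$. We square
it, sum over spins and species, and integrate over the pair phase space, whose
volume is proportional to $\kappa_{ij}$. The result is proportional to
\begin{equation}\label{tensor}
N^{\mu\nu}=2\left(2X^{\mu\nu}-g^{\mu\nu}X^\alpha{}_\alpha\right),\qquad
X^{\mu\nu}=\sum_{ij}|c_{ij}|^2\kappa_{ij}\,\overline{p_1^\mu p_2^\nu},
\end{equation}
where the bar denotes the angular average in the pair rest frame. This average
is symmetric in $\mu\nu$, so the Levi-Civita term drops out. In that frame
$|\vec p_1|^2=t\kappa^2/4$ and $E_1E_2=t(1-d^2)/4$, which gives
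\begin{equation}\label{avg}
\kappa\,\overline{p_1^\mu p_2^\nu}=\frac1{12}\left[t\kappa^3g^{\mu\nu}
+\kappa(3-3d^2-\kappa^2)\,q^\mu q^\nu\right].
\end{equation}
The two coefficients in Eq.~(\ref{avg}) are not independent. Since
$t\,\partial_t\kappa^2=1-d^2-\kappa^2$,
\begin{equation}\label{key}
h_{ij}(t)\equiv t\kappa_{ij}^3\qquad\text{obeys}\qquad
h'_{ij}(t)=\tfrac12\kappa_{ij}(3-3d^2-\kappa_{ij}^2).
\end{equation}
This relation has the same form for all masses, so it survives the sum over
species. With $h=\sum_{ij}|c_{ij}|^2h_{ij}$,
\begin{equation}\label{AB}
X^{\mu\nu}=\frac1{12}\left(A\,g^{\mu\nu}+2B\,q^\mu q^\nu\right),\qquad
A_{\cal D}=h,\quad B_{\cal D}=h' .
\end{equation}
The function $h$ is continuous and $h(0)=0$. Above threshold
$\kappa^2\le(1-|d|)^2\le1-d^2$, and $\kappa(3-\kappa^2)\le2$. Hence
\begin{equation}\label{hb}
0\le h\le t\,h',\qquad 0\le h'\le1 .
\end{equation}

\medskip\noindent{\it Majorana neutrinos.}
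Now the amplitude must be antisymmetrized in the momenta, spins and species of
the two neutrinos together. With $v=C\bar u^T$ the current becomes
\begin{equation}\label{majcur}
c_{ij}\,\bar u_j\gamma^\mu P_Lv_i-c_{ji}\,\bar u_i\gamma^\mu P_Lv_j
=\bar u_j\gamma^\mu(c_{ij}P_L-c_{ji}P_R)v_i ,
\end{equation}
and the sum over ordered pairs $(i,j)$ carries a factor $1/2$. The two squared
terms reproduce the Dirac tensor. The spin sum of the cross terms is
\begin{equation}
m_im_j\,{\rm Tr}\left[\gamma^\mu\gamma^\nu
(c_{ij}c_{ji}^*P_R+c_{ij}^*c_{ji}P_L)\right]
=4\,{\rm Re}(z_iz_j^*)\,g^{\mu\nu},\qquad z_i=m_iU_{li}U_{l'i}.
\end{equation}
The mass-independent term of Ref.~\cite{YuKe} arises from a spin sum in which
the momenta are exchanged but the spin labels are not, and it is absent here.
The cross terms add $2Jg^{\mu\nu}$ to $N^{\mu\nu}$, or equivalently
$-Jg^{\mu\nu}/2$ to $X^{\mu\nu}$, so that
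\begin{equation}\label{J}
A_{\cal M}=h-6J,\qquad B_{\cal M}=h',\qquad
J(t)=\sum_{ij}z_iz_j^*\,\kappa_{ij}(t).
\end{equation}

\medskip\noindent{\it The spectrum and the width.}
Contraction with the charged-lepton tensor gives a rate proportional to
$(p_{l'}-s)_\mu X^{\mu\nu}p_{l\nu}$, where $s$ is the polarization four-vector
of $l'$. With $\Gamma_0=G_F^2m_{l'}^5/192\pi^3$ and
$\xi=x+rP\cos\theta\in[0,2]$,
\begin{gather}
\rho\equiv\frac1{\Gamma_0}\frac{d\Gamma}{dx\,d\cos\theta}
=r\left[\xi A+(2-\xi)(x-2y)B\right]=F+P\cos\theta\;G,\label{rho}\\
F=r\,(xA+uB),\qquad G=r^2\left[A-(x-2y)B\right].\label{FG}
\end{gather}
For $A=t$, $B=1$ and $y=0$ this is the familiar
$x^2[3-2x+P\cos\theta\,(1-2x)]$. The width difference is
\begin{equation}\label{dG}
\delta\equiv\frac{\Gamma_{\cal M}-\Gamma_{\cal D}}{\Gamma_0}
=-12\int_0^T xr\,J\,dt .
\end{equation}

Equation~(\ref{key}) gives
$h_{ij}+2th'_{ij}=12\kappa_{ij}E_1E_2\ge12\kappa_{ij}m_im_j$. Together with
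$2|c_{ij}c_{ji}|\le|c_{ij}|^2+|c_{ji}|^2$ and Eq.~(\ref{hb}), this implies
\begin{equation}\label{Jb}
12|J|\le h+2th'\le3th' .
\end{equation}
Since $u\ge2xt$, it follows that
$|\Gamma_{\cal M}-\Gamma_{\cal D}|\le\Gamma_{\cal D}/2$ in every model. The sign
of the difference is not fixed. For example, let $\nu_l$ and $\nu_{l'}$ be real
rotations, by an angle $\phi$, of two states with $m_1+m_2<1-m_l<2m_2$. Then
$J=\frac14\sin^22\phi\;m_1(m_1\kappa_{11}-2m_2\kappa_{12})$, and
$\Gamma_{\cal M}>\Gamma_{\cal D}$ for small $m_1>0$.

\medskip\noindent{\it The sum rule.}
Polarized data give both $F$ and $G$, and Eq.~(\ref{FG}) can be inverted:
\begin{equation}\label{inv}
B=\frac{F-xG/r}{2r(x-2y)},\qquad
xrA=\frac x2F+\Big(1-\frac x2\Big)\frac xr\,G .
\end{equation}
Under both hypotheses $h=\int_0^tB\,dt'$. Therefore
\begin{equation}\label{local}
A(t)-\int_0^tB(t')\,dt'=
\begin{cases}
0 & \text{(Dirac)},\\
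-6J(t) & \text{(Majorana)},
\end{cases}
\end{equation}
and the left side is built from data alone. We multiply it by $xr$ and integrate
over $t$. Because $xr=-\partial_t(r^3/3)$, $r(T)=0$ and $h(0)=0$, an integration
by parts gives
\begin{equation}\label{parts}
\int_0^T xr\,(A-h)\,dt=\int_0^T\Big(xrA-\frac{r^3}3B\Big)dt
=\int_0^T\Big[\omega F+(1-\omega)\frac xrG\Big]dt .
\end{equation}
The last step uses Eq.~(\ref{inv}), with $\omega=x/2-r^2/[6(x-2y)]$. We
accordingly define the weight
\begin{equation}\label{weight}
w=\omega+3(1-\omega)\,\frac xr\,\frac{\cos\theta}P,\qquad
\omega=\frac{x^2-3xy+2y}{3(x-2y)} .
\end{equation}
The integral $\int w\rho\,dx\,d\cos\theta$ is twice Eq.~(\ref{parts}). It is
zero for Dirac neutrinos and, by Eq.~(\ref{dG}), equals $\delta$ for Majorana
neutrinos. The average over events is therefore
\begin{equation}\label{main}
\boxed{\;\langle w\rangle_{\cal D}=0,\qquad
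\langle w\rangle_{\cal M}
=\frac{\Gamma_{\cal M}-\Gamma_{\cal D}}{\Gamma_{\cal M}}\;}
\end{equation}
for all $n$, $m_i$, $U$ and $G_F$. At $y=0$ one has $\omega=x/3$ and $r=x$,
which gives Eq.~(\ref{main0}).

\medskip\noindent{\it Which Majorana models can be distinguished.}
For each mass value $m$, let $Z(m)=\sum_{i:\,m_i=m}z_i$. Then the following
criterion holds.
\begin{quote}
The normalized polarized distribution of a Majorana model equals that of some
Dirac model, with any number of states, masses and mixing, if and only if
$Z(m)=0$ for all $m<(m_{l'}-m_l)/2$.
\end{quote}
If the condition holds, every pair of masses with nonzero $Z$ has its threshold
at or above $T$. Then $J=0$ on $(0,T)$, and the Dirac model with the same
parameters has the same distribution. If it fails, let $m_0$ be the smallest
mass with $Z(m_0)\ne0$, so that $4m_0^2<T$. Just above $t=4m_0^2$ no other pair
of masses contributes to $J$, and
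\begin{equation}
J(t)=|Z(m_0)|^2\sqrt{1-4m_0^2/t}>0 .
\end{equation}
The left side of Eq.~(\ref{local}) is then nonzero. It is linear in the
distribution and vanishes for all Dirac models, so none of them matches,
whatever the normalization. This proves the criterion.

In the three-neutrino theory the masses are distinct, $m_2>0$ in either
ordering, and $U_{e2}$, $U_{\mu2}$, $U_{\tau2}$ are all nonzero~\cite{PDG}.
Thus $Z(m_2)\neq0$, and each of the three decays separates the Majorana case
from every Dirac model, for all values of the Majorana phases.

\medskip\noindent{\it Light neutrinos.}
From now on the Majorana model has all masses at most $\hat m\le10^{-2}$, while
the competing Dirac models remain arbitrary. We also use $y\le0.004$, which
covers the three decays. Let
\begin{equation}
m_{ll'}=\sum_im_iU_{li}U_{l'i},\qquad J_0=|m_{ll'}|^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $\sum_i|z_i|\le\hat m$, and
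$1-\kappa\le1-\kappa^2\le4\hat m^2/t$. Hence
\begin{equation}\label{JJ}
|J|\le\hat m^2,\qquad J_0\le\hat m^2,\qquad
|J-J_0|\le\hat m^2\min(1,4\hat m^2/t).
\end{equation}
With $xr\le1$ and $\int xr\,dt=\bar y^3/3$, Eq.~(\ref{dG}) becomes
\begin{equation}\label{light}
\left|\delta+4\bar y^3J_0\right|\le48\,\hat m^4\left[1-\ln(4\hat m^2)\right].
\end{equation}

We also need the effect of one light mass on $h_{ij}$. Let
$t\ge t_0\equiv56\hat m^2$ and $m_j\le\hat m$, with $m_i$ arbitrary, and write
$h_{i0}$ for $h_{ij}$ at $m_j=0$. Then
\begin{equation}\label{lemma}
|h_{ij}-h_{i0}|\le6\hat m^2,\qquad |h'_{ij}-h'_{i0}|\le14\hat m^2/t .
\end{equation}
Both differences vanish if $m_i^2\ge t$. Otherwise put $b=m_j^2/t$,
$\kappa_0=1-m_i^2/t$ and $v=\kappa_0+b$. Then $\kappa^2=\max(v^2-4b,0)$, so
$\kappa\le\kappa_0\le v$ and $v^2-\kappa^2\le4b$. The first bound follows from
$\kappa_0^3-\kappa^3\le\frac32(\kappa_0^2-\kappa^2)\le6b$. For the second,
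$h'_{i0}=g(\kappa_0)$ with $g(v)=3v^2-2v^3$, and
\begin{equation}
g(v)-h'_{ij}=\tfrac32(2-v)\,v\,(v-\kappa)-\tfrac12(v^3-\kappa^3).
\end{equation}
This is the difference of two terms that each lie in $[0,12b]$. Adding
$|g(v)-g(\kappa_0)|\le2b$ proves Eq.~(\ref{lemma}).

Applying Eq.~(\ref{lemma}) to both masses gives
\begin{equation}\label{bulk}
|h-t|\le12\hat m^2,\qquad |h'-1|\le\frac{28\hat m^2}t\le\frac12,\qquad
F_{\cal D},F_{\cal M}\ge\frac{ru}2\qquad(t\ge t_0),
\end{equation}
where the last bound uses $A\ge t-18\hat m^2>0$. For $t<t_0$ we have $u\ge0.99$
and $x\le1.004$, so Eqs.~(\ref{hb}) and (\ref{Jb}) give
\begin{equation}\label{edge}
F_{\cal D}\le1.01,\qquad
|F_{\cal M}-F_{\cal D}|\le1.6\,t\,F_{\cal D}\qquad(t<t_0).
\end{equation}

\medskip\noindent{\it Number of polarized decays.}
We fix $G_F$ and let the events form a Poisson process with intensity $N\rho$,
so that $N$ is essentially the number of decays. A test is called successful if
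its error probability is at most $10\%$ for the given Majorana model and for
every Dirac model.

The sum $W$ of $w$ over all events has mean $0$ (Dirac) or $N\delta$
(Majorana), and variance $N\int w^2\rho$. By Eqs.~(\ref{hb}) and (\ref{rho}),
every Dirac $\rho$ is bounded pointwise by the distribution $\rho_0$ for
massless neutrinos. The Dirac variance is thus at most $N\sigma^2$, with
$\sigma^2=\int w^2\rho_0<\infty$. At $y=0$ the integral is elementary,
\begin{equation}\label{sigma}
\sigma^2=\frac{16}{9P^2}-\frac{11}{135}.
\end{equation}
The Majorana variance obeys the same bound up to a relative correction
$O(\hat m^2)$, since $A_{\cal M}\le t+6\hat m^2$. We decide for Majorana
neutrinos when $|W|>N|\delta|/2$. Up to that correction, Chebyshev's inequality
shows that the test is successful for
\begin{equation}\label{Npol}
N\ge N_{\rm pol}=\frac{40\,\sigma^2}{\delta^2}
\simeq\frac{5\sigma^2}{2\bar y^6}\left(\frac{m_{l'}}{|m_{ll'}|}\right)^4 .
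\end{equation}
The last form holds when $J_0$ dominates the remainder in Eq.~(\ref{light}).

For lower bounds we use Le Cam's two-point method~\cite{Tsybakov}. Two Poisson
processes with intensities $N\rho$ and $N\tilde\rho$ have Hellinger affinity
$e^{-ND^2/2}$, where $D^2=\int(\sqrt\rho-\sqrt{\tilde\rho})^2$. The two error
probabilities of any test then sum to at least $1-(1-e^{-ND^2})^{1/2}$. Success
therefore requires
\begin{equation}\label{lecam}
N\ge1/D^2
\end{equation}
for every choice of the competing Dirac model.

Take first the Dirac model with the same parameters, and $|P|<1$. Positivity
at $P=\pm1$ gives $\rho_{\cal D}\ge(1-|P|)F_{\cal D}$, and $\xi\le2x$ gives
$|\rho_{\cal M}-\rho_{\cal D}|\le2|F_{\cal M}-F_{\cal D}|$. Equation~(\ref{ident})
shows that
\begin{equation}\label{ru}
r/u\le\bar y^{-1/2}(\bar y+t)^{-1}.
\end{equation}
From Eqs.~(\ref{JJ}), (\ref{bulk}) and (\ref{edge}) we then obtain
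\begin{equation}
D^2\le\frac8{1-|P|}\int_0^T\frac{(F_{\cal M}-F_{\cal D})^2}{F_{\cal D}}\,dt
\le\frac{C\,(J_0^2+\hat m^6)}{1-|P|},
\end{equation}
with a numerical constant $C$. At fixed $0<|P|<1$, the fourth power in
Eq.~(\ref{Npol}) is thus optimal whenever $J_0\gtrsim\hat m^3$. This condition
fails only if $m_{ll'}$ cancels almost completely.

\medskip\noindent{\it Number of unpolarized decays.}
For $P=0$ only $F$ is measured, and a much closer Dirac model exists. Keep the
light masses, multiply all $U_{li}$ by $\sqrt{1-\epsilon}$, and give $\nu_l$ an
admixture of sterile Dirac states of squared mass $\mu$ with
\begin{equation}\label{mimic}
d|U_l|^2=\epsilon\,\varphi(\mu)\,d\mu,\qquad
\varphi(\mu)=\frac{4\bar y^4}{(\bar y+\mu)^5},\qquad
\epsilon=\frac{6J_0}{\bar y}.
\end{equation}
The other flavors are unchanged. Since $\int_0^\infty\varphi\,d\mu=1$, the rows
of $U$ remain orthonormal. This model has
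\begin{equation}
\tilde F=r\,S[(1-\epsilon)h+\epsilon H],\qquad S[f]\equiv xf+uf',
\end{equation}
where $H$ is the average of $h_{ij}$ over $m_i^2=\mu$ with weight $\varphi$, and
over $j$ with weight $|U_{l'j}|^2$. For $m_j=0$ it reduces to
\begin{equation}
H_0=\int_0^t\varphi(\mu)\,\frac{(t-\mu)^3}{t^2}\,d\mu=\frac{t^2}{\bar y+t}.
\end{equation}
This is Taylor's formula for $t^4/(\bar y+t)$, whose fourth derivative is
$6\varphi(t)$.

Write $\tilde F-F_{\cal M}=r(R_0+R_1)$, with
\begin{align}
R_0&=\epsilon S[H_0-t]+6xJ_0=\frac{12\,y\bar y\,J_0}{\bar y+t},\\
R_1&=\epsilon S[(H-H_0)-(h-t)]+6x(J-J_0).
\end{align}
The leading Majorana term has canceled, apart from the piece $R_0$, which is
suppressed by $y=m_l^2$. For $t\ge t_0$, Eqs.~(\ref{JJ}), (\ref{lemma}) and
(\ref{bulk}), with $u\le2x$, give
\begin{equation}
|R_1|\le\left(102\,\epsilon\,\hat m^2+24\hat m^4\right)x/t\le640\,x\,\hat m^4/t .
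\end{equation}
By Eqs.~(\ref{bulk}) and (\ref{ru}), this region contributes to $D^2$ at most
\begin{equation}
2\int_{t_0}^T\frac{(\tilde F-F_{\cal M})^2}{F_{\cal M}}\,dt
\le8\int_{t_0}^T\frac ru\,(R_0^2+R_1^2)\,dt
\le580\,y^2J_0^2+6\times10^4\,\hat m^6 .
\end{equation}
For $t<t_0$ we have $H\le tH'$ and $H'\le\int_0^t\varphi\,d\mu\le4t/\bar y$, so
$rS[H]\le4.1\,t$. We pass from $\sqrt{\tilde F}$ to $\sqrt{F_{\cal M}}$ through
$\sqrt{(1-\epsilon)F_{\cal D}}$ and $\sqrt{F_{\cal D}}$. With Eq.~(\ref{edge}),
this region contributes at most
\begin{equation}
6\int_0^{t_0}\left[4.1\,\epsilon t+1.01\,(\epsilon^2+2.56\,t^2)\right]dt
\le1.2\times10^6\,\hat m^6 .
\end{equation}
By Eq.~(\ref{lecam}), every successful test based on the unpolarized spectrum
and the total rate needs
\begin{equation}\label{Nunpol}
N\ge N_{\rm unpol}=\left[600\,\frac{m_l^4\,|m_{ll'}|^4}{m_{l'}^8}
+2\times10^6\,\frac{\hat m^6}{m_{l'}^6}\right]^{-1}.
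\end{equation}
The continuum in Eq.~(\ref{mimic}) is only a convenience. The functions
$h_{ij}$ and $h'_{ij}$ are bounded and continuous in $\mu$, so $D$ converges
when $\varphi$ is discretized. The constants in Eq.~(\ref{Nunpol}) leave room
for this approximation, and finitely many sterile states suffice.

\section{Numerical Results}
We insert the mixing parameters used in Ref.~\cite{YuKe},
$(\sin^2\theta_{12},\sin^2\theta_{23},\sin^2\theta_{13},\delta_{CP})
=(0.307,0.546,0.0220,1.36\pi)$, into the formulas above. As an example we take
normal ordering with $(m_1,m_2,m_3)=(0,8.68,50.3)$~meV~\cite{PDG}. Then
$(|z_2|,|z_3|)=(2.80,5.45)$, $(2.82,4.97)$ and $(3.04,24.5)$~meV for
$\mu\to e$, $\tau\to e$ and $\tau\to\mu$, respectively. In each channel we
choose the Majorana phase that maximizes the signal, $|m_{ll'}|=|z_2|+|z_3|$.
The results are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{The width difference $\delta$, a sufficient number of polarized decays
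[Eq.~(\ref{Npol}) with $P=1$ and $\sigma^2$ approximated by Eq.~(\ref{sigma})],
and a necessary number of unpolarized decays [Eq.~(\ref{Nunpol})].}\label{tab}
\setlength{\tabcolsep}{4mm}
\begin{tabular}{|c|c|c|c|c|}
\hline
decay & $|m_{ll'}|$ (meV) & $\delta$ & $N_{\rm pol}$ & $N_{\rm unpol}$\\
\hline\hline
$\mu^-\to e^-\bar\nu_e\nu_\mu$ & $8.3$ & $-2.4\times10^{-20}$
 & $1\times10^{41}$ & $8\times10^{46}$\\
$\tau^-\to e^-\bar\nu_e\nu_\tau$ & $7.8$ & $-7.7\times10^{-23}$
 & $1\times10^{46}$ & $4\times10^{56}$\\
$\tau^-\to\mu^-\bar\nu_\mu\nu_\tau$ & $27.5$ & $-9.5\times10^{-22}$
 & $8\times10^{43}$ & $2\times10^{45}$\\
\hline
\end{tabular}
\end{table}

\section{Discussions and Conclusions}\label{disc}
Table~\ref{tab} shows that the ratio
${\cal R}=\Gamma(\tau\to\mu\bar\nu\nu)/\Gamma(\tau\to e\bar\nu\nu)$ differs
between the two hypotheses by about $10^{-21}$. Both give ${\cal R}=0.9726$, so
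the $3\sigma$ evidence reported in Ref.~\cite{YuKe} disappears. The event
numbers are far beyond any experiment. For the known neutrinos,
Eq.~(\ref{main}) settles a question of principle, and the lower bounds show
that no better analysis of these spectra can make the test practical.

The sum rule needs the whole energy range. For $t\gg\hat m^2$, to second order
in the masses,
\begin{equation}
A_{\cal M}\simeq t-3\sum_i\left(|U_{li}|^2+|U_{l'i}|^2\right)m_i^2
-6|m_{ll'}|^2,\qquad B_{\cal M}\simeq1 .
\end{equation}
A fit that omits the endpoint cannot separate the Majorana term from a larger
Dirac mass at this order. In Eq.~(\ref{main}), the Dirac mass term cancels
exactly against the events lost near the endpoint. That region need not be
resolved. For $m_l\to0$ the weight is linear in $x$, so an unbiased energy
smearing leaves $\langle w\rangle$ unchanged.

QED corrections change the weight but do not remove the sum rule, provided $t$
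and $\theta$ are defined by the total visible momentum, photons included. At
first order in $G_F$ photons do not couple to the neutrinos, so the tensor
$N^{\mu\nu}$ is unchanged. To every order in $\alpha$,
\begin{equation}
\frac{d\Gamma}{dt\,d\cos\theta}=a_0A+b_0B+P\cos\theta\,(a_1A+b_1B),
\end{equation}
where $a_k(t)$ and $b_k(t)$ contain no neutrino parameter. The steps leading to
Eq.~(\ref{main}) go through with $w=w_0+3w_1\cos\theta/P$, where
\begin{equation}
w_0a_0+w_1a_1=a_0,\qquad w_0b_0+w_1b_1=-\int_t^Ta_0\,dt' .
\end{equation}
At tree level the determinant of this system is $-2\Gamma_0^2\,r^3(x-2y)$. It is
nonzero for $t<T$, so the system can be solved order by order in $\alpha$.
One-loop coefficients of this type are known from polarized top
decay~\cite{FGKM}. We have not evaluated the corrected weight. We have also
omitted the $W$-propagator and electroweak corrections, which lie outside
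Eq.~(\ref{lag}).

Finally, some assumption on the interaction is unavoidable. By
Eq.~(\ref{majcur}), Dirac neutrinos with the couplings
$(c_{ij}P_L-c_{ji}P_R)/\sqrt2$ reproduce the Majorana distribution exactly. This
is a massive counterpart of the ambiguity found by Langacker and
London~\cite{LL}. A nonzero $\langle w\rangle$ therefore means Majorana
neutrinos or an interaction beyond Eq.~(\ref{lag}). No choice of Dirac masses
and mixing can produce it.

\section{Summary and Outlook}
For Dirac neutrinos, one structure function of the unobserved pair in
$l'^-\to l^-\bar\nu_l\nu_{l'}$ is the derivative of the other. This gives a sum
rule that holds for all masses and mixing, and whose violation is exactly the
relative Majorana--Dirac width difference. Its local form detects every
Majorana model whose polarized spectrum differs from all Dirac spectra. For
light neutrinos the sum rule attains the optimal scaling of the number of
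decays, while unpolarized data are parametrically weaker.

Two problems remain open. One is to find the radiatively corrected weight when
photons are not detected. The other is to decide whether the unpolarized lower
bound in Eq.~(\ref{Nunpol}) can be attained.

\end{document}
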